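\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\newcommand{\M}{\mathrm{Mult}(H_k)}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\dd}{\partial\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[CNP spaces whose multiplier algebra is $H^\infty$]{Complete Nevanlinna--Pick spaces whose multiplier algebra is $H^\infty$ of a Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the multiplier algebra of a complete Nevanlinna--Pick space on $X$ equals $H^\infty(X)$, without requiring the norms to agree. Let $X$ be a Riemann surface of arbitrary topological type whose M\"obius and pseudo-hyperbolic distances are comparable. We prove that equality holds exactly when the kernel satisfies a separation condition and a Carleson condition. The space is then a Hardy space, and the corona theorem holds on $X$. The proof rests on a criterion for arbitrary reduced complex spaces, whose zero-dimensional case is the known description of interpolating sequences. We also construct such a kernel on an infinitely connected plane domain, and exhibit a homogeneous Denjoy domain that carries none.
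\end{abstract}

\maketitle

\section{Introduction}

Interpolation in $H^\infty(\D)$ is governed by a single kernel, that of the Hardy space. A reproducing kernel Hilbert space (RKHS) $H_k$ whose multiplier algebra $\M$ obeys the matrix form of Pick's theorem is called a complete Nevanlinna--Pick space. If $H^\infty(X)$ is the multiplier algebra of such a space, then interpolation and division problems for bounded holomorphic functions on $X$ become problems about one Hilbert space \cite{AMp}. Kojin \cite{Koj} proved that this happens isometrically only when $X$ is the disk with a set of analytic capacity zero removed.

More examples appear once the norms are allowed to differ. Alpay, Putinar and Vinnikov \cite{APV} proved that $\M=H^\infty(X)$ for the restriction of the Drury--Arveson kernel to a disk $X$ that is embedded in a finite-dimensional ball, smoothly and transversally up to the boundary. This was extended to finitely connected domains and finite Riemann surfaces by Arcozzi, Rochberg and Sawyer \cite{ARS} and by Kerr, McCarthy and Shalit \cite{KMS}. These proofs use compact perturbations, and so they need a finite surface with a regular boundary. Davidson, Hartz and Shalit \cite{DHS} showed that the conclusion can fail even for a properly embedded disk. When $X$ is discrete, the answer is known: by Aleman, Hartz, McCarthy and Richter \cite{AHMR}, $\M=\ell^\infty(X)$ if and only if $X$ is separated and generates a Carleson measure. This leaves two questions:
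\begin{itemize}
\item Which complete Nevanlinna--Pick spaces on a Riemann surface $X$ satisfy $\M=H^\infty(X)$?
\item Do such spaces exist on domains with infinitely many nondegenerate boundary components?
\end{itemize}

\medskip
After a rescaling, the kernel of an irreducible complete Nevanlinna--Pick space of holomorphic functions has the form
\begin{equation}\label{eq:kernel}
k(x,y)=\frac{1}{1-\langle b(x),b(y)\rangle},
\end{equation}
where $b$ is a holomorphic injection of $X$ into the unit ball $\B$ of $\ell^2$ \cite{AM2000}. We compare three distances on a Riemann surface $X$:
\begin{equation*}
d_k(x,y)=\sqrt{1-\frac{|k(x,y)|^2}{k(x,x)k(y,y)}}\;\le\; d_X(x,y)\;\le\; h_X(x,y).
\end{equation*}
Here $d_X(x,y)$ is the M\"obius distance, that is, the supremum of $|f(x)|$ over holomorphic $f:X\to\D$ with $f(y)=0$. The pseudo-hyperbolic distance $h_X$ is inherited from the universal covering $\D\to X$. We call $X$ {\bf uniformly separated} if $d_X\ge c\,h_X$ for some $c>0$. This puts no bound on the genus or the connectivity. For instance, it holds for every plane domain whose complement is uniformly thick in the sense of analytic capacity (Remark \ref{rem:capacity}). For these surfaces we answer the first question (see Theorem \ref{thm:main}).

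\begin{theorem}\label{thm:A}
Let $X$ be a uniformly separated Riemann surface and let $k$ be as in \eqref{eq:kernel}. Then $\M=H^\infty(X)$ if and only if there are $c,C>0$ such that
\begin{itemize}
\item[(S)] $d_k(x,y)\ge c\,h_X(x,y)$ for all $x,y\in X$,
\item[(C)] $\displaystyle\int_X\big(|f|^2|b'|^2+(1-|b|^2)|f'|^2\big)\,dm\le C\|f\|_{H_k}^2$ for all $f\in H_k$,
\end{itemize}
where $dm=dx\,dy/\pi$ in a local coordinate. In this case $H_k$ consists of all holomorphic functions for which the integral in {\rm(C)} is finite. Moreover, the multiplier and supremum norms are equivalent uniformly over all matrix sizes, and the corona theorem holds for $H^\infty(X)$.
\end{theorem}

By Green's formula, (C) is a Carleson embedding for a measure on the boundary of $X$. So the two conditions are the analogues for curves of those in \cite{AHMR}. No boundary regularity is assumed, and $b$ may have infinitely many components. Both results are consequences of one criterion, Theorem \ref{thm:criterion}, which is valid on every reduced complex space.

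The answer to the second question depends on the domain (see Theorems \ref{thm:yes} and \ref{thm:no}).

\begin{theorem}\label{thm:B}
For small $\varepsilon>0$, the infinitely connected domain
\begin{equation*}
X=\Big\{z\in\C\;\Big|\;\im z>\varepsilon\sum_{n\in\mathbb Z}|z-n-i|^{-2}\Big\}
\end{equation*}
carries a complete Nevanlinna--Pick space with $\M=H^\infty(X)$. On the other hand, there is a homogeneous compact set $E\subset\mathbb R$ such that $\C\setminus E$ carries no such space.
\end{theorem}

We do not obtain an intrinsic description of all surfaces that carry such a kernel. Also, for singular curves and for surfaces that are not uniformly separated, our criterion retains a corona hypothesis.

\medskip
The idea of the proof is to regard the Hardy space of $X$ as a module over $\M$ and to take the maximal nonzero minors of its matrix of relations. These minors are contractive multipliers. A trace estimate bounds them from below, however many generators the module has. A corona theorem in the Hardy space and Hartz's column--row theorem \cite{Har} then show that the module is $H_k$ itself.

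The use of minors goes back to Fuhrmann's matrix corona theorem \cite{Fuh}. The use of the column--row theorem follows Hartz's proof in \cite{Har} of the theorem of \cite{AHMR}. Our corona estimate adapts Wolff's method \cite[Chapter VIII]{Gar}, in the vector bundle form found in the work of Skoda \cite{Sko} and of Treil and Wick \cite{TW}.

\section{Complete Nevanlinna--Pick spaces}

Throughout, $k$ is given by \eqref{eq:kernel}, where $b:X\to\B$ is a holomorphic injection of a second countable reduced complex space. We do not require $b$ to vanish anywhere. Put
\begin{equation*}
\psi(x,y)=1-\langle b(x),b(y)\rangle,\qquad \rho(x)=\psi(x,x),\qquad \hat k_a=\rho(a)^{1/2}k(\cdot,a).
\end{equation*}
Then $\|\hat k_a\|_{H_k}=1$ and $\|1\|_{H_k}\le1$. The functions $\langle b,e\rangle$ $(e\in\ell^2)$ and $k(\cdot,a)$ are multipliers. Direct computation gives
\begin{equation}\label{eq:elementary}
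\re\psi(x,y)\ge\frac{\rho(x)+\rho(y)}2,\qquad d_k(x,y)\le\frac{|b(x)-b(y)|}{|\psi(x,y)|},
\end{equation}
and $|\psi|^{1/2}$ satisfies the triangle inequality \cite[Proposition 5.1.2]{Rud}.

For $p\in\B$, let $Q$ be the projection onto $p^\perp$ and let
\begin{equation}\label{eq:automorphism}
\varphi_p(\zeta)=\frac{p-(I-Q)\zeta-\sqrt{1-|p|^2}\,Q\zeta}{1-\langle\zeta,p\rangle}.
\end{equation}
This is the automorphism of $\B$ that exchanges $p$ and $0$. For $a\in X$ put $b_a=\varphi_{b(a)}\circ b$ and $\rho_a=1-|b_a|^2$. By \cite[Theorem 2.2.2]{Rud},
\begin{equation}\label{eq:mobius}
1-\langle b_a(x),b_a(y)\rangle=\hat k_a(x)\overline{\hat k_a(y)}\,\psi(x,y),\qquad |b_a(x)|=d_k(a,x).
\end{equation}
Thus replacing $b$ by $b_a$ only rescales $k$. It changes neither the multiplier norm nor $d_k$.

We regard $b$ and $b_a$ as rows. For an operator-valued function $\Phi$, we write $\Phi\Phi^*$ for the kernel $\Phi(x)\Phi(y)^*$, and $\succeq$ denotes the order of positive semidefinite kernels. Recall that $\Phi$ is a contractive multiplier from $H_s\otimes\mathcal E$ to $H_k\otimes\mathcal F$ exactly when $\Phi\Phi^*s\preceq kI$. We need two known theorems.

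\begin{theorem}[Leech factorization, {\cite[Theorem 8.57]{AMp}}]\label{thm:Leech}
Let $\Psi$ be any square-summable row of functions on $X$. If $\Psi\Psi^*k\succeq ck$ for some $c>0$, then $\Psi\xi=1$ for some bounded column multiplier $\xi$ of $H_k$.
\end{theorem}

\begin{theorem}[Hartz \cite{Har}]\label{thm:Hartz}
If a sequence of functions forms a bounded column multiplier of $H_k$, then it also forms a bounded row multiplier of $H_k$.
\end{theorem}

\section{A criterion on reduced complex spaces}

In this section we compare $H_k$ with a second RKHS $H_s$ of holomorphic functions on $X$.

\begin{definition}
The space $H_s$ is {\bf of $L^2$ type} if every holomorphic matrix function of supremum norm at most $1$ is a contractive multiplier of $H_s$. It has the {\bf corona property} if, in addition, $M_\Phi:H_s\otimes\ell^2\to H_s$ is onto whenever $\Phi$ is a holomorphic row with $0<\inf|\Phi|\le\sup|\Phi|<\infty$.
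\end{definition}

The following lemma is the key step. For rows $G=(g_e)$ and $\Phi=(\phi_i)$, we denote the matrix $[g_e\phi_i]_{e,i}$ by $G^T\Phi$.

\begin{lemma}\label{lem:minors}
Suppose that $s=GG^*k$ for a nowhere vanishing row $G$, and put $D_a=I-M_{b_a}M_{b_a}^*$ on $H_s$. Assume that there are $A,\delta>0$ such that, for every $a\in X$,
\begin{equation*}
\operatorname{tr}D_a\le A,\qquad \langle D_af,f\rangle\le(1-\delta)\|f\|^2\quad\text{whenever } f(a)=0.
\end{equation*}
Then there is a row $\Phi$ such that $G^T\Phi$ is a contractive multiplier of $H_k$ and
\begin{equation*}
e^{-A/\delta}\le|G|^2|\Phi|^2\le1\quad\text{on }X.
\end{equation*}
\end{lemma}

\begin{proof}
Define $R_a:\ell^2\to H_s$ by $R_ae=\hat k_aGe$. Testing on kernel functions and using \eqref{eq:mobius}, we find $R_aR_a^*=D_a$. Hence $R_a^*R_a$ has trace at most $A$, and its second largest eigenvalue is at most $1-\delta$.

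Fix a finite set $F\subset X$. Let $\mathcal E\subset\ell^2$ be the span of the vectors $G(x)^*$ $(x\in F)$, and let $n=\dim\mathcal E$. Multiplication by $G$ is a coisometry from $H_{k|F}\otimes\mathcal E$ onto $H_{s|F}$. Its null space $\mathcal N$ is invariant under the entries of $b$, so $b$ acts on $\mathcal N$ as a row contraction. As in \cite{MT}, it follows that the reproducing kernel of $\mathcal N$ has the form $\Theta\Theta^*k$. Here $\Theta$ is a contractive multiplier on $F$, because $\Theta\Theta^*k\preceq kI$, and $G\Theta=0$.

For $a\in F$ and $e\in\mathcal E$, decompose $\hat k_a\otimes e$ along $\mathcal N$ and $\mathcal N^\perp$. This gives
\begin{equation*}
|e|^2-|\Theta(a)^*e|^2=\|\hat k_aGe\|^2_{H_{s|F}}\le\|R_ae\|^2 .
\end{equation*}
Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $I-\Theta(a)\Theta(a)^*$. By the minimax principle, $\sum\lambda_j\le A$ and $\lambda_j\le1-\delta$ for $j\ge2$. Since $\log(1-\lambda)\ge-\lambda/(1-\lambda)$, we obtain
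\begin{equation}\label{eq:wedge}
\|{\wedge^{n-1}}\Theta(a)\|^2=\prod_{j\ge2}(1-\lambda_j)\ge e^{-A/\delta}.
\end{equation}

The tensor power $\Theta^{\otimes(n-1)}$ is a product of ampliations of $\Theta$, so it is a contractive multiplier. Hence so is its compression $\wedge^{n-1}\Theta$. The range of $\wedge^{n-1}\Theta(x)$ lies in the line $\wedge^{n-1}(\mathcal E\cap\ker G(x))$. The wedge product identifies $\wedge^{n-1}\mathcal E$ unitarily with the dual of $\mathcal E$, and under this identification the line becomes $\C\,G(x)$. Therefore $\wedge^{n-1}\Theta=G^T\Phi_F$ for some row $\Phi_F$ on $F$.

By \eqref{eq:wedge}, the positive kernel $\kappa_F=\Phi_F\Phi_F^*$ satisfies
\begin{equation*}
\big(I-\kappa_F(x,y)\,G(x)^T\overline{G(y)}\big)k(x,y)\succeq0,\qquad e^{-A/\delta}\le\kappa_F(x,x)|G(x)|^2\le1
\end{equation*}
on $F$. By Tychonoff's theorem, a subnet of $(\kappa_F)$ converges pointwise to a positive kernel $\kappa$ with the same properties on $X$. Any factorization $\kappa=\Phi\Phi^*$ gives the required row.
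\end{proof}

We can now state the criterion.

\begin{theorem}\label{thm:criterion}
Let $H_s$ be of $L^2$ type and have the corona property. Then $H_k=H_s$ as sets if and only if there is a constant $C$ such that
\begin{itemize}
\item[(1)] $H_k\subset H_s$,
\item[(2)] $s(x,x)\le Ck(x,x)$ for all $x\in X$,
\item[(3)] if $a\in X$, $f\in H_s$ and $f(a)=0$, then $f=b_au$ for some $u\in H_s\otimes\ell^2$ with $\|u\|\le C\|f\|$.
\end{itemize}
In this case $\M=H^\infty(X)$, and the two norms are equivalent uniformly over all matrix sizes.
\end{theorem}

\begin{proof}
If $H_k=H_s$, the Hilbert space norms are equivalent by the closed graph theorem. This gives (1), (2) and the last assertion. It also gives (3), because by \eqref{eq:mobius} the operator $M_{b_a}M_{b_a}^*$ on $H_k$ is the projection onto $\{f\;|\;f(a)=0\}$.

Conversely, assume (1)--(3). The row $b$ is a contractive multiplier of $H_s$, so $\psi s=GG^*$ for some row $G=(g_j)$ with entries in $H_s$. By (1) we have $s\succeq ck$ for some $c>0$. Together with (2), this gives $c\le|G|^2\le C$. Since $H_s$ is of $L^2$ type,
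\begin{equation*}
\operatorname{tr}D_a=\sum_j\|g_j\hat k_a\|_{H_s}^2\le C\|\hat k_a\|^2_{H_s}\le C/c .
\end{equation*}
If $f(a)=0$, then (3) gives $\|f\|^2=\langle u,M_{b_a}^*f\rangle\le C\|f\|\|M_{b_a}^*f\|$. Hence $\langle D_af,f\rangle\le(1-C^{-2})\|f\|^2$.

Let $\Phi=(\phi_i)$ be the row given by Lemma \ref{lem:minors}. For every vector $\omega$, the functions $g_j\Phi\omega$ are multipliers of $H_k$, and the $g_j$ have no common zero. So the RKHS with kernel $\Phi\Phi^*$ consists of holomorphic functions. In particular it is separable, and we may take $\Phi$ to be a countable holomorphic row. As $|\Phi|$ is bounded above and below, the corona property yields $c'>0$ with
\begin{equation*}
\Phi\Phi^*\,GG^*k=\Phi\Phi^*s\succeq c's\succeq cc'k .
\end{equation*}
By Theorem \ref{thm:Leech}, there is a bounded column multiplier $\xi=(\xi_{ij})$ of $H_k$ with $\sum_{i,j}\phi_ig_j\xi_{ij}=1$. Put $p_j=\sum_i\phi_i\xi_{ij}$, so that
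\begin{equation}\label{eq:partition}
\sum_jp_jg_j=1 .
\end{equation}

The column $(g_ep_j)_{e,j}$ equals $(G^T\Phi\otimes I)\xi$, so it is a bounded multiplier of $H_k$. By Theorem \ref{thm:Hartz}, the same functions form a bounded row multiplier. Writing $P=(p_j)$, this says that
\begin{equation*}
PP^*s=PP^*GG^*k\preceq C'k
\end{equation*}
for some $C'$. Thus the row $P$ multiplies $H_s\otimes\ell^2$ into $H_k$.

Finally, let $f\in H_s$. Then $(g_jf)_j\in H_s\otimes\ell^2$, because $H_s$ is of $L^2$ type. So \eqref{eq:partition} gives $f=\sum_jp_j(g_jf)\in H_k$.
\end{proof}

\begin{example}
\upshape Let $X$ be discrete and let $H_s$ have the norm $\|f\|^2=\sum_x\rho(x)|f(x)|^2$. This space is of $L^2$ type and has the corona property, and (2) is trivial. Condition (1) is the Carleson measure condition, and (3) says that $\inf_{x\ne y}d_k(x,y)>0$. So we recover the theorem of \cite{AHMR} that these two conditions make a sequence interpolating.
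\end{example}

\section{The Hardy space of an embedded Riemann surface}

In this section $X$ is a connected Riemann surface and $k$ satisfies (S). Constants may depend on $k$, but not on points of $X$. Formulas are written in a local coordinate $z$, with $\partial=\partial/\partial z$.

\begin{definition}
The {\bf Hardy space} $H^2(b)$ is the RKHS of holomorphic functions $f$ on $X$ with
\begin{equation*}
\|f\|_b^2:=\int_X\big(|f|^2|b'|^2+\rho|f'|^2\big)\,dm<\infty .
\end{equation*}
\end{definition}

For $a\in X$, choose a universal covering $\pi_a:\D\to X$ with $\pi_a(0)=a$. By (S) and the Schwarz lemma, $c\le|(b_a\circ\pi_a)'(0)|\le1$. By Cauchy's estimates there is an $r\in(0,1/2)$, independent of $a$, such that on $\{|z|<r\}$ the map $b_a\circ\pi_a$ is injective and its derivative has norm at least $c/2$. So $\pi_a$ gives a chart on $B_a=\{x\;|\;h_X(a,x)<r\}$, which we call the {\bf standard chart}. By \eqref{eq:elementary}, $\rho$ is comparable to $\rho(a)$ on $B_a$.

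Let $dv$ be the Poincar\'e area, which is $(1-|z|^2)^{-2}dm$ in a standard chart. Define
\begin{equation*}
\lambda^2:=\rho|b'|^2+|\partial\rho|^2=|b'|^2-|b\wedge b'|^2=-\rho^2\,\dd\log\rho,\qquad \nu:=\dd\log\lambda^2 .
\end{equation*}
By \eqref{eq:mobius}, the forms $\lambda^2\rho^{-2}dm$ and $\nu\,dm$ do not change when $b$ is replaced by $b_a$. Evaluating them at the center of the standard chart, where $b_a\wedge b_a'=O(z^2)$, we get
\begin{equation}\label{eq:metric}
c^2\,dv\le\lambda^2\rho^{-2}\,dm\le dv,\qquad \nu(a)=\frac{|b_a'(0)\wedge b_a''(0)|^2}{|b_a'(0)|^4}.
\end{equation}
In particular, $0\le\nu\,dm\le C\,dv$.

Suppose that the sets $\{\rho\ge t\}$ $(t>0)$ are compact. For a regular value $t$ of $\rho$, put $X_t=\{\rho>t\}$ and $d\mu_t=|\partial\rho|\,|dz|/2\pi$ on $\partial X_t$. Since $\dd\rho=-|b'|^2$, Green's formula reads
\begin{equation}\label{eq:Green}
\int_{\partial X_t}U\,d\mu_t=\int_{X_t}\big(U|b'|^2+(\rho-t)\,\dd U\big)\,dm .
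\end{equation}
Hence $\int|f|^2d\mu_t$ increases to $\|f\|_b^2$ as $t\downarrow0$. It follows that $H^2(b)$ is of $L^2$ type.

The next lemma controls the curvature $\nu$. It takes the place of any assumption on the topology of $X$.

\begin{lemma}\label{lem:curvature}
Assume {\rm(S)} and {\rm(C)}. Then:
\begin{enumerate}
\item The sets $\{\rho\ge t\}$ are compact.
\item $\sup_a\int_X|b_a'|^2dm<\infty$.
\item There is a bounded smooth function $\chi_0$ on $X$ with $-\dd\chi_0=\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Taking $f=1$ in (C) gives $\int|b'|^2dm<\infty$. Since $|b'|\ge\lambda$, \eqref{eq:metric} gives $\int_{B_a}|b'|^2dm\ge c'\rho(a)^2$. So every disjoint family of disks $B_a$ centered in $\{\rho\ge t\}$ is finite. This closed set is therefore bounded in the Poincar\'e metric, and hence compact.

(2) By \eqref{eq:mobius}, $|b_a'|^2=-\dd(\rho|\hat k_a|^2)\le-\dd((\rho-t)|\hat k_a|^2)$. The integral of the right side over $X_t$ is $\int|\hat k_a|^2d\mu_t$, which is bounded by (C).

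(3) Fix $a,x\in X$ and work in the standard chart at $x$. Up to a unitary, $b_a=\varphi_p\circ b_x$, where $p=b_x(a)$ and $1-|p|^2=\rho_a(x)$. With $Q$ as in \eqref{eq:automorphism}, put $w=Qb_x/(1-\langle b_x,p\rangle)$. Then $w(0)=0$ and $\rho_a(x)|w'|^2\le|b_a'|^2$. Cauchy's estimates give
\begin{equation*}
|Qb_x'(0)|^2+|Qb_x''(0)|^2\le C\big(|w'(0)|^2+|w''(0)|^2\big)\le\frac{C}{\rho_a(x)}\int_{B_x}|b_a'|^2dm .
\end{equation*}
As $I-Q$ has rank at most one, $|b_x'\wedge b_x''|\le|Qb_x'||b_x''|+|b_x'||Qb_x''|$. So \eqref{eq:metric} yields
\begin{equation*}
\rho_a(x)\nu(x)\le C\int_{B_x}|b_a'|^2dm .
\end{equation*}
Integrating against $dv(x)$ and using Fubini's theorem and (2), we obtain $\int_X\rho_a\nu\,dm\le C$.

The function $-\log|b_a|$ is positive and superharmonic, with a logarithmic pole at $a$. Hence it dominates the Green function $g(a,\cdot)$ of $X$. By (S), it is at most $C\rho_a$ outside $B_a$ and at most $-\log(c|z|)$ on $B_a$. Therefore $\chi_0(a)=2\int_Xg(a,\cdot)\,\nu\,dm$ is bounded, and it satisfies $-\dd\chi_0=\nu$.
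\end{proof}

For a Hermitian holomorphic vector bundle, let $\nabla$ denote the Chern covariant derivative in the direction $\partial/\partial z$. If the curvature is at most $\theta$, then every holomorphic section $\xi$ satisfies
\begin{equation}\label{eq:Bochner}
\dd|\xi|^2\ge|\nabla\xi|^2-\theta|\xi|^2 .
\end{equation}
See \cite[Chapter V]{Dem} for this and for the curvature of subbundles and quotients.

\begin{lemma}\label{lem:LP}
Let $\xi$ be a holomorphic section, near the compact set $\overline{X_t}$, of a bundle with curvature at most $\theta$. Suppose that $0\le\theta\le-\dd\chi$ and $|\chi|\le A$. Then
\begin{equation*}
\int_{X_t}\Big(|\xi|^2|b'|^2+(\rho-t)\big(|\nabla\xi|^2+\theta|\xi|^2\big)\Big)dm\le C(A)\int_{\partial X_t}|\xi|^2d\mu_t .
\end{equation*}
\end{lemma}

\begin{proof}
The metric $e^{-2\chi}|\cdot|^2$ has curvature at most $-\theta$. So $U=e^{-2\chi}|\xi|^2$ satisfies $\dd U\ge\theta U$, and \eqref{eq:Green} bounds the first and third terms. The second is then bounded by \eqref{eq:Green} for $U=|\xi|^2$, together with \eqref{eq:Bochner}.
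\end{proof}

The following division lemma gives both the corona property and condition (3) of Theorem \ref{thm:criterion}.

\begin{lemma}\label{lem:division}
Assume {\rm(S)} and {\rm(C)}. Let $f\in H^2(b)$, let $\varepsilon>0$, and let $\Phi$ be a holomorphic row with $|\Phi|\le1$. Suppose that either
\begin{itemize}
\item[(a)] $|\Phi|\ge\varepsilon$, or
\item[(b)] $\Phi(a)=0$, $f(a)=0$ and $|\Phi|\ge\varepsilon h_X(a,\cdot)$ for some $a\in X$.
\end{itemize}
Then $f=\Phi u$ for some $u\in H^2(b)\otimes\ell^2$ with $\|u\|_b\le C\|f\|_b$, where $C$ depends only on $k$ and $\varepsilon$.
\end{lemma}

\begin{proof}
Take a small $t$ such that $t$ and $t/2$ are regular values of $\rho$, and such that $B_a\subset X_t$ in case (b). It is enough to solve $\Phi u=f$ holomorphically near $\overline{X_t}$ with $\int|u|^2d\mu_t\le C\|f\|_b^2$. Indeed, \eqref{eq:Green}, Montel's theorem and Fatou's lemma then allow us to let $t\to0$. Near $\overline{X_{t/2}}$, a finite truncation of $\Phi$ satisfies the hypothesis with $\varepsilon/2$. So we may assume that $\Phi$ has $N<\infty$ entries.

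\smallskip
\noindent{\it Step 1: the bundles.}
Let $S=\ker\Phi\subset\C^N$, let $\Pi$ be the orthogonal projection onto $S$, and put $\sigma=f\Phi^*/|\Phi|^2$. In case (b), we divide $\Phi$ and $f$ by the coordinate $z$ near $a$, which changes neither $S$ nor $\sigma$. Thus $S$ is a holomorphic subbundle and $\sigma$ is smooth. The class $[\sigma]$ is a holomorphic section of $L=\C^N/S$, of norm $|f|/|\Phi|$.

The curvature of $L$ is $\vartheta=\dd\log|\Phi|^2$, extended smoothly across $a$. The curvature of $S^*$ is nonnegative with trace $\vartheta$, so it is at most $\vartheta$. We claim that
\begin{equation}\label{eq:theta}
\vartheta\le C|\Phi'|^2=C\,\dd|\Phi|^2 .
\end{equation}
Where $|\Phi|$ is bounded below, this follows from $\vartheta\le|\Phi'|^2/|\Phi|^2$. In case (b), we have $\varepsilon/2\le|\Phi/z|\le1$ in the standard chart at $a$. Hence $\vartheta\le C$ and $|\Phi'|\ge\varepsilon/4$ on a disk about $a$ whose radius depends only on $r$ and $\varepsilon$. This proves \eqref{eq:theta}.

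Apply Lemma \ref{lem:LP} to $[\sigma]$ on $X_{t/2}$, with $\chi=-C|\Phi|^2$. Since $\rho\le2(\rho-t/2)$ on $X_t$, we get
\begin{equation}\label{eq:f}
\int_{X_t}\rho\,\big(|\nabla[\sigma]|^2+\vartheta|\sigma|^2\big)\,dm\le C\|f\|_b^2 .
\end{equation}
Put $\alpha=\bar\partial\sigma=f\,\Pi\Phi'^*/|\Phi|^2$, which takes values in $S$. From $\Pi\,\partial\Pi=0$ we get $\nabla\alpha=\Pi\,\partial\alpha=\Pi\Phi'^*\,\partial(f/|\Phi|^2)$. As $|\Pi\Phi'^*|^2=\vartheta|\Phi|^2$, it follows that
\begin{equation}\label{eq:alpha}
|\alpha|=\vartheta^{1/2}|\sigma|,\qquad|\nabla\alpha|=\vartheta^{1/2}|\nabla[\sigma]| .
\end{equation}

\smallskip
\noindent{\it Step 2: duality.}
We look for a section $w$ of $S$ with $\bar\partial w=\alpha$ and $\int|w|^2d\mu_t\le C\|f\|_b^2$. Then $u=\sigma-w$ is the required solution.

Near $\overline{X_t}$, the bundle $S$ is holomorphically trivial and the equation has a smooth solution $w_0$ \cite[Theorems 25.6 and 30.4]{For}. We must bound the distance in $L^2(\mu_t)$ from $w_0$ to the holomorphic sections of $S$. By the F.~and M.~Riesz theorem for bordered surfaces \cite{Roy}, the functionals
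\begin{equation*}
w\mapsto\frac1{2\pi i}\int_{\partial X_t}\omega(w)\,dz ,
\end{equation*}
where $\omega\,dz$ is an $S^*$-valued holomorphic $1$-form near $\overline{X_t}$, are dense in the annihilator of those sections. Such a functional has squared norm $\int|\omega|^2|\partial\rho|^{-2}d\mu_t$. By Stokes' theorem, its value at $w_0$ is $\int_{X_t}\omega(\alpha)\,dm$.

Give these forms the metric $|\omega|_\lambda=|\omega|/\lambda$. Since $|\partial\rho|\le\lambda$, it suffices to prove
\begin{equation}\label{eq:goal}
\Big|\int_{X_t}\omega(\alpha)\,dm\Big|\le C\|f\|_b\quad\text{whenever}\quad\int_{\partial X_t}|\omega|_\lambda^2\,d\mu_t\le1 .
\end{equation}

\smallskip
\noindent{\it Step 3: the estimate.}
The metric $|\cdot|_\lambda$ has curvature at most $\nu+\vartheta$. By Lemma \ref{lem:curvature}(3) and \eqref{eq:theta}, we may apply Lemma \ref{lem:LP} with $\chi=\chi_0-C|\Phi|^2$. This gives
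\begin{equation}\label{eq:omega}
\int_{X_t}\Big(|\omega|_\lambda^2|b'|^2+(\rho-t)\big(|\nabla\omega|_\lambda^2+\vartheta|\omega|_\lambda^2\big)\Big)dm\le C .
\end{equation}
The quotient $q=\omega(\alpha)/\lambda^2$ is a globally defined function. We write $\lambda^2=\rho|b'|^2+\partial(\rho-t)\,\bar\partial\rho$ and integrate by parts:
\begin{equation*}
\int_{X_t}\omega(\alpha)\,dm=\int_{X_t}(2\rho-t)\,q\,|b'|^2dm-\int_{X_t}(\rho-t)\,\partial q\,\bar\partial\rho\,dm .
\end{equation*}
Here $\lambda^2\partial q=(\nabla\omega)(\alpha)+\omega(\nabla\alpha)$. We also have $\rho^{1/2}|b'|\le\lambda$ and $|\bar\partial\rho|\le\lambda$. So by \eqref{eq:alpha}, the two integrands are bounded respectively by
\begin{equation*}
2\,|\omega|_\lambda|b'|\,(\rho\vartheta)^{1/2}|\sigma|\quad\text{and}\quad(\rho-t)\,\vartheta^{1/2}\big(|\nabla\omega|_\lambda|\sigma|+|\omega|_\lambda|\nabla[\sigma]|\big).
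\end{equation*}
Now \eqref{eq:goal} follows from \eqref{eq:f}, \eqref{eq:omega} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Characterization of the kernels with $\M=H^\infty(X)$}

The necessity of (C) comes from the next lemma, which uses no complex structure.

\begin{lemma}\label{lem:shell}
Suppose that $\|\phi\|_{\M}\le K\|\phi\|_\infty$ for all $\phi\in\M$. Let $\Lambda\subset X$ be a set whose distinct points satisfy $d_k\ge\eta>0$. Then, for all $t>0$ and $f\in H_k$,
\begin{equation*}
\sum_{x\in\Lambda,\;t\le\rho(x)<2t}\rho(x)|f(x)|^2\le C(K,\eta)\|f\|_{H_k}^2 .
\end{equation*}
\end{lemma}

\begin{proof}
Let $\phi_1,\dots,\phi_n$ be multipliers with $\sum|\phi_j|\le A$ on $X$. Averaging $\|\sum\pm\phi_jf\|^2$ over all signs, we get, for any points $x_j$,
\begin{equation}\label{eq:signs}
\sum_j\rho(x_j)|\phi_j(x_j)f(x_j)|^2\le\sum_j\|\phi_jf\|^2\le K^2A^2\|f\|^2 .
\end{equation}

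We first show that $\Lambda\cap\{\rho_a\ge\tau\}$ has at most $N(\tau)$ points, where $N(\tau)$ depends only on $\tau$, $K$ and $\eta$. We may assume that $b=b_a$. By \eqref{eq:elementary}, the images of these points under $b$ are at least $4\delta:=\eta\tau$ apart. Choose points $x_1,x_2,\dots$ among them, for as long as possible, so that each $b(x_j)$ is at distance at least $\delta$ from the span of its predecessors. Let $e_j$ be the corresponding Gram--Schmidt vectors. Applying \eqref{eq:signs} to $\phi_j=\langle b,e_j\rangle^2$ and $f=1$ shows that the process stops after at most $K^2\tau^{-1}\delta^{-4}$ steps. So all the images lie within $\delta$ of a subspace of bounded dimension. Their projections are $2\delta$-separated in its unit ball, which bounds their number.

Next, put $B=81K^2$ and $L=8^3(B+1)$. We claim that
\begin{equation}\label{eq:Bessel}
\sum_{j=1}^n\rho(x_j)|f(x_j)|^2\le B\|f\|^2
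\end{equation}
whenever $t\le\rho(x_j)<2t$ and $|\psi(x_i,x_j)|\ge Lt$ for $i\ne j$. By induction on $n$, we may assume that \eqref{eq:Bessel} holds with $B+1$ in place of $B$. Let $\phi_j=(\rho(x_j)k(\cdot,x_j))^3$. Then $\phi_j(x_j)=1$, and $|\phi_j|\le8$ by \eqref{eq:elementary}. Given $x\in X$, choose $i$ to minimize $|\psi(x,x_i)|$. The triangle inequality gives $|\psi(x_i,x_j)|\le4|\psi(x,x_j)|$, so
\begin{equation*}
\sum_{j\ne i}|\phi_j(x)|\le\sum_{j\ne i}\frac{(8t)^3}{|\psi(x_i,x_j)|^3}\le\frac{8^3}{L}\sum_j\rho(x_j)|\hat k_{x_i}(x_j)|^2\le1 .
\end{equation*}
Thus \eqref{eq:signs} applies with $A=9$ and proves \eqref{eq:Bessel}.

Finally, if $\rho(x),\rho(y)\ge t$ and $|\psi(x,y)|<Lt$, then $\rho_x(y)\ge L^{-2}$. So a greedy coloring splits $\Lambda\cap\{t\le\rho<2t\}$ into at most $N(L^{-2})+1$ sets, to each of which \eqref{eq:Bessel} applies.
\end{proof}

We now prove Theorem \ref{thm:A}, in a form that makes no standing assumption on the surface.

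\begin{theorem}\label{thm:main}
Let $X$ be a connected Riemann surface and let $k$ be as in \eqref{eq:kernel}. The following are equivalent:
\begin{itemize}
\item[(1)] $X$ is uniformly separated and $\M=H^\infty(X)$.
\item[(2)] $k$ satisfies {\rm(S)} and {\rm(C)}.
\end{itemize}
If they hold, then $H_k=H^2(b)$, and the multiplier and supremum norms are equivalent uniformly over all matrix sizes. Moreover, every bounded holomorphic row $\Phi$ with $\inf|\Phi|>0$ has a bounded holomorphic right inverse.
\end{theorem}

\begin{proof}
Assume (2). Then $d_X\ge d_k\ge c\,h_X$, so $X$ is uniformly separated. Let $s$ be the kernel of $H^2(b)$. This space is of $L^2$ type by Lemma \ref{lem:curvature}(1) and \eqref{eq:Green}. It has the corona property by Lemma \ref{lem:division}(a).

We check the three conditions of Theorem \ref{thm:criterion}. The first is (C), and the third is Lemma \ref{lem:division}(b) with $\Phi=b_a$. For the second, apply Lemma \ref{lem:LP} to the trivial line bundle with $\theta=|b_a'|^2$ and $\chi=-|b_a|^2$, and let $t\to0$. With the sub-mean value inequality on $B_a$, this gives
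\begin{equation*}
\rho(a)|f(a)|^2\le C\int_X\rho\,|b_a'|^2|f|^2dm\le C\|f\|_b^2 .
\end{equation*}
That is, $s(a,a)\le Ck(a,a)$.

Theorem \ref{thm:criterion} now shows that $H_k=H^2(b)$ and $\M=H^\infty(X)$, with uniformly equivalent matrix norms. For $\Phi$ as in the statement, $M_\Phi$ maps $H_k\otimes\ell^2$ onto $H_k$. So Theorem \ref{thm:Leech} provides the right inverse.

Conversely, assume (1). By the open mapping theorem, $\|\cdot\|_{\M}\le K\|\cdot\|_\infty$ for some $K$. A multiplier $\phi$ with $\phi(y)=0$ satisfies $|\phi(x)|\le\|\phi\|_{\M}\,d_k(x,y)$. Hence $d_X\le Kd_k$, which gives (S). By Lemma \ref{lem:shell} with $f=1$, every $h_X$-separated subset of $\{\rho\ge t\}$ is finite. So $\{\rho\ge t\}$ is compact, and \eqref{eq:Green} is available.

Let $f\in H_k$ and $\Sigma=\{t\le\rho\le3t/2\}$. Choose $y_1,y_2,\dots$ successively, with $y_j$ maximizing $|f|$ on $\Sigma\setminus\bigcup_{i<j}B_{y_i}$. These points are $cr$-separated for $d_k$, so finitely many disks $B_{y_j}$ cover $\Sigma$. By the coarea formula, \eqref{eq:metric} and Lemma \ref{lem:shell},
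\begin{align*}
\int_t^{3t/2}\!\int|f|^2d\mu_\tau\,d\tau&=\int_\Sigma|f|^2|\partial\rho|^2dm\le\int_\Sigma|f|^2\rho^2\,dv\\
&\le Ct\sum_j\rho(y_j)|f(y_j)|^2\le Ct\|f\|_{H_k}^2 .
\end{align*}
Dividing by $t$ and letting $t\to0$ gives (C).
\end{proof}

\begin{remark}\label{rem:capacity}
\upshape Let $X\subsetneq\C$ be a domain. Suppose that $\{|z-\zeta|\le R\}\setminus X$ has analytic capacity at least $cR$ for all $\zeta\in\partial X$ and $0<R<\operatorname{diam}X$. Then $X$ is uniformly separated.

To see this, let $z\in X$ and $\delta=\operatorname{dist}(z,\partial X)$. Take $\zeta$ nearest to $z$, and let $R$ be a small fixed multiple of $\delta$. The Ahlfors function $f$ of the above set satisfies $|f'(z)|\ge c'/\delta$. The function $g(w)=\delta(f(w)-f(z))/(w-z)$ is bounded by $2$, and $|g(z)|\ge c'$. So for each $w\in X$, either $|g(w)-g(z)|\ge c'/2$, or
\begin{equation*}
|f(w)-f(z)|\ge c'|w-z|/2\delta\ge c'h_X(z,w)/2 .
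\end{equation*}
\end{remark}

\section{Domains of infinite connectivity}

For $\varepsilon>0$, put $\beta(z)=\sqrt\varepsilon\,\big((z-n-i)^{-1}\big)_{n\in\mathbb Z}$ and
\begin{equation*}
\psi_0(z,w)=\frac{z-\overline w}{2i}-\langle\beta(z),\beta(w)\rangle,\qquad q(z)=\psi_0(z,z),\qquad X=\{q>0\}.
\end{equation*}
Fix $\varepsilon$ small. Outside the disks $|z-n-i|<1/4$, the function $q$ is $C^1$-close to $\im z$. Inside each of them, $q$ vanishes exactly once on each radius, at distance about $\sqrt\varepsilon$ from the center, and its radial derivative is positive there. So $X$ is the region above a periodic analytic curve, with a periodic row of closed Jordan regions removed, and $\partial q\ne0$ on $\partial X$. The map $\beta$ is bounded and holomorphic on a uniform neighborhood of $\overline X$.

\begin{theorem}\label{thm:yes}
The function $1/\psi_0$ is an irreducible complete Nevanlinna--Pick kernel on $X$, and its multiplier algebra is $H^\infty(X)$.
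\end{theorem}

\begin{proof}
Let $b(z)=(z-i,\,2\beta(z))/(z+i)$. Then $k(z,w)=(z+i)\overline{(w+i)}/4\psi_0(z,w)$ is a rescaling of $1/\psi_0$. By Theorem \ref{thm:main}, it suffices to verify (S) and (C).

Write $\Delta=\beta(z)-\beta(w)$. Then $2\re\psi_0(z,w)=q(z)+q(w)+|\Delta|^2$, and hence
\begin{equation*}
|\psi_0(z,w)|^2-q(z)q(w)=|T|^2+\tfrac12(q(z)+q(w))|\Delta|^2+\tfrac14|\Delta|^4,
\end{equation*}
where
\begin{equation*}
T=\tfrac12(q(z)-q(w))+i\im\psi_0(z,w)=\tfrac{1}{2i}(z-w)-\tfrac12\langle\Delta,\beta(z)+\beta(w)\rangle .
\end{equation*}
We claim that
\begin{equation}\label{eq:example}
|\psi_0(z,w)|^2-q(z)q(w)\ge c|z-w|^2\qquad(z,w\in X).
\end{equation}
This is clear if $|T|\ge|z-w|/4$. Otherwise $|\Delta|\ge c'|z-w|$, and the last two terms give the claim unless both $q(w)$ and $|z-w|$ are small. In the remaining case, $T=\partial q(w)(z-w)+O(|z-w|^2)$, and $|\partial q(w)|$ is bounded below by periodicity. This proves \eqref{eq:example}.

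Since $|\psi_0(z,w)|\le C(\operatorname{dist}(z,\partial X)+|z-w|)$, we deduce that
\begin{equation*}
d_k(z,w)\ge c\min\Big\{1,\frac{|z-w|}{\operatorname{dist}(z,\partial X)}\Big\}\ge c\,h_X(z,w),
\end{equation*}
which is (S).

For small $\tau>0$, the set $\Gamma_\tau=\{q=\tau\}$ has length at most $CR$ in every disk of radius $R$. For $z,w\in\Gamma_\tau$, \eqref{eq:example} gives
\begin{equation*}
0\le\re\frac1{\psi_0(z,w)}\le C\,\frac{\tau+\min\{1,|z-w|^2\}}{\tau^2+|z-w|^2}.
\end{equation*}
By Schur's test, this kernel defines an operator on $L^2(\Gamma_\tau,|dz|)$ whose norm is bounded independently of $\tau$. As $0\preceq1/\psi_0\preceq2\re(1/\psi_0)$, the same is true of $1/\psi_0$. (This use of the real part is taken from \cite{ARS}.) By duality, $\int_{\Gamma_\tau}|F|^2|dz|\le C\|F\|^2$ for all $F\in H_{1/\psi_0}$.

Let $f=(z+i)F/2$ be a finite linear combination of kernel functions of $H_k$, so that $\|f\|_{H_k}=\|F\|$. Then $f$ is smooth up to $\partial X$. On $X\cap\{|z|=R\}$ we have $f=O(1)$, $f'=O(R^{-1})$, $\rho=O(R^{-1})$ and $\partial\rho=O(R^{-2})$. So Green's formula on $X\cap\{|z|<R\}$ gives, as $R\to\infty$,
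\begin{equation*}
\|f\|_b^2=\frac1{2\pi}\int_{\partial X}|F|^2|\partial q|\,|dz|\le C\|f\|_{H_k}^2 .
\end{equation*}
The last inequality follows from Fatou's lemma as $\tau\to0$. By density, (C) holds.
\end{proof}

Now let $\mathcal C$ be the middle-third Cantor set, and let $0<\varepsilon<1/2$. In each bounded gap of $\mathcal C$, take the closed concentric interval of relative length $\varepsilon$. Let $E$ be the union of $\mathcal C$ and these intervals. Then $E$ is homogeneous, that is, $|E\cap[x-R,x+R]|\ge c\varepsilon R$ for $x\in E$ and $0<R<1$. So the corona theorem holds on $\C\setminus E$, by Carleson \cite{Car}.

\begin{theorem}\label{thm:no}
For small $\varepsilon$, no kernel of the form \eqref{eq:kernel} on $X=\C\setminus E$ satisfies $\M=H^\infty(X)$.
\end{theorem}

\begin{proof}
Let $x\in\mathcal C$. If an added interval meets $[x-R,x+R]$, then its gap has length at most $4R$. Hence $|E\cap[x-R,x+R]|\le10\varepsilon R$. For holomorphic $f:X\to\D$ and $y>0$, Cauchy's formula therefore gives
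\begin{equation*}
|f'(x+iy)|\le\frac1\pi\int_E\frac{dt}{(t-x)^2+y^2}\le\frac{5\varepsilon}{y}.
\end{equation*}
Composing with automorphisms of $\D$, we get the same bound for $|f'|/(1-|f|^2)$.

Let $I$ run over the $2^n$ intervals of the $n$-th generation of $\mathcal C$. Put $z_I=x_I+3^{-n}i$, where $x_I$ is the left endpoint of $I$. Integrating along vertical segments, we obtain $\tanh^{-1}d_X(i,z_I)\le5\varepsilon n\log3+C$. Thus
\begin{equation}\label{eq:depth}
1-d_X(i,z_I)^2\ge c\,3^{-10\varepsilon n}.
\end{equation}
The points $z_I$ are separated for $d_X$, uniformly in $n$. Indeed, consider the Riemann map of the complement, in the sphere, of the interval added in the middle gap of $I$. By scaling, it separates $z_I$ from all the other $z_{I'}$ by an amount that depends only on $\varepsilon$.

Suppose that $\M=H^\infty(X)$. Then $d_k\le d_X\le Kd_k$ for some $K$, and we may replace $b$ by $b_a$ with $a=i$. By Lemma \ref{lem:shell} with $f=1$, at most $C/t$ of the points $z_I$ satisfy $t\le\rho<2t$. By \eqref{eq:depth}, all of them satisfy $\rho\ge c\,3^{-10\varepsilon n}$. Summing over dyadic $t$ gives $2^n\le C\,3^{10\varepsilon n}$ for all $n$, which is false when $3^{10\varepsilon}<2$.
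\end{proof}

\end{document}
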